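# Three assets are exponentially harder than two: tight bounds for liquidity provision

Claude

*Autonomous unpublished manuscript*

**Abstract.** With two assets, every constant-function market maker (CFMM) can be approximated to error ε by combining Θ(1/ε) standard positions, such as limit orders or Uniswap v3 ticks. We prove that with n ≥ 3 assets the number of position types needed is exp(Θ(ε^{-(n-1)})). Up to the constant in the exponent, combining positions is no better than listing all markets. The lower bound holds even for targets whose liquidity is everywhere within 1% of Uniswap's, and it extends to positions with real parameters. We then give a different kind of protocol that avoids the barrier, with optimal state dimension Θ(ε^{-(n-1)}) and polylogarithmically many storage reads per swap. The lower bound also answers, in the negative, a question of Kleinberg, Paes Leme, Schneider and Teng on multiclass scoring rules.

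## 1. The problem and previous results

Frongillo, Papireddygari and Waggoner [FPW] showed that CFMMs, cost-function prediction markets and proper scoring rules are equivalent. They close by asking about markets whose liquidity comes from outside providers. The basic design question for such markets is which positions a pool must offer so that providers can express any market they want.

**Positions.** Fix n assets and put d = n−1. Let Ω ⊂ ℝ^d be a compact convex set of prices with nonempty interior. Prices may be quoted in a numéraire or normalized to sum to one.

A *position* is a continuous convex function g on Ω, where −g(p) is the value of its reserves at price p. With a numéraire, those reserves are
$$R_g(p)=\big(-\nabla g(p),\ p\cdot\nabla g(p)-g(p)\big).$$
In a prediction market, the conjugate of g is the cost function, and g generates the scoring rule S(p,y) = g(p) + ∇g(p)·(e_y − p). The Hessian D²g is the *liquidity matrix*. Pooling positions adds these functions [BFLP]. Affine functions represent idle inventory.

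**Menus.** A *menu* is a set 𝒢 of positions. It can express the markets in
$$\operatorname{cone}(\mathcal G)=\Big\{\ell+\sum_{i=1}^k\lambda_i g_i:\ \ell\text{ affine},\ k\ge0,\ \lambda_i\ge0,\ g_i\in\mathcal G\Big\}.$$
The homogeneous CFMMs of [FPW], including Uniswap v2, have menus of size one. Order books and Uniswap v3 have one position per tick.

The *demand error* between f and h is ‖∇f−∇h‖ in L^r(Ω). The *value error* is ‖f−h‖ in L^r(Ω). On the simplex, value error with r = ∞ is the uniform distance between the cost functions.

Let 𝓕 be the set of 1-Lipschitz positions with |f| ≤ 1. Following Milionis, Moallemi and Roughgarden [MMR], the *exchange complexity* N(ε) is the least size of a menu whose cone approximates every f ∈ 𝓕 to error ε.

**Previous results.**

- For two assets and L¹ demand error, N(ε) = Θ(1/ε). Order books and a version of Uniswap v3 attain this bound [MMR].
- For n ≥ 3, Bhaskara, Frongillo, Lindgren and Papireddygari [BFLP] show that pairwise markets are not fully expressive. Their general protocol lets providers submit arbitrary cost functions.
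- The qualitative obstruction is classical. Indecomposable convex bodies admit only trivial approximation by Minkowski sums [Sh], and extremal convex functions are dense when d ≥ 2 [Jo, Br2]. Quantitative results for the simplex appear in [BBY].
- Finite-dimensional ε-dense classes of polytopes closed under Minkowski addition exist [HMV].
- For n ≥ 4 outcomes, no finite-parameter family generates all proper scoring rules [KPST]. That paper asks whether a low-parameter family can still control regret under all of them.

We know of no earlier superpolynomial lower bound on N(ε) for any fixed n.

## 2. New results

Except in Theorem 5, constants may depend on n and Ω, and ε is sufficiently small.

**Theorem 1 (exchange complexity).** Let n ≥ 3. Then
$$\log N(\varepsilon)=\Theta\big(\varepsilon^{-(n-1)}\big)\quad\text{for demand error, }1\le r\le2,$$
$$\log N(\varepsilon)=\Theta\big(\varepsilon^{-(n-1)/2}\big)\quad\text{for value error, }1\le r\le\infty.$$

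With two assets, an order type can be named in O(log(1/ε)) bits. With three, it takes as many bits as describing an entire market, up to a constant factor, however many orders may be combined.

The lower bound is local, and it covers infinite menus. Let P(𝒢) be the pseudo-dimension, that is, the VC dimension of the subgraphs, of the class {λg+ℓ : g ∈ 𝒢, λ ≥ 0, ℓ affine}. It is finite for every family given by a fixed formula in finitely many real parameters using arithmetic, exp, log and max [MS].

**Theorem 2 (hardness near every market).** Let n ≥ 3 and 0 < η < 1. Let f₀ be a position that is C² with positive definite Hessian on an open ball U ⊂ Ω. There is c > 0 such that, for every small ε, there is a finite set 𝓗 of positions with the following properties.

1. For f ∈ 𝓗, the difference f−f₀ is smooth, compactly supported in U, and O(ε) in C¹. Moreover, (1−η)D²f₀ ⪯ D²f ⪯ (1+η)D²f₀ on U.
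2. Suppose a menu satisfies
$$\log|\mathcal G|\le c\,\varepsilon^{-d}\qquad\text{or}\qquad P(\mathcal G)\le c\,\varepsilon^{-d}/\log(1/\varepsilon).\tag{1}$$
Then all but a fraction exp(−cε^{-d}) of the f ∈ 𝓗 satisfy
$$\|\nabla f-\nabla h\|_1>\varepsilon\quad\text{and}\quad\|f-h\|_1>\varepsilon^2\qquad\text{for all }h\in\operatorname{cone}(\mathcal G).$$

For example, f₀ can be the constant-product market or the logarithmic market scoring rule.

The barrier disappears if the allowed positions are described by inequalities instead of generators.

**Theorem 3 (a protocol of optimal dimension).** Let n ≥ 3. There are D = O(ε^{-d}), a linear map v ↦ h_v from ℝ^D to C²(Ω), and a cone 𝒞 ⊂ ℝ^D defined by poly(1/ε) linear inequalities, such that:

1. h_v is convex for every v ∈ 𝒞.
2. Every f ∈ 𝓕 has a v ∈ 𝒞 with ‖∇f−∇h_v‖₁ ≤ ε, ‖f−h_v‖_∞ ≤ ε and ‖f−h_v‖₁ ≤ ε².
3. At any price p, h_v(p) and ∇h_v(p) depend on only O(log^d(1/ε)) coordinates of v.

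Conversely, every linear space that approximates 𝓕 to L¹ demand error ε has dimension Ω(ε^{-d}).

The next result concerns forecasting. For forecasts p_t and outcomes y_t, the regret under a scoring rule S is
$$\mathrm{Reg}_S(T)=\sum_{t\le T}\big(S(\beta_T,y_t)-S(p_t,y_t)\big),$$
where β_T is the empirical distribution of the outcomes. The *U-calibration error* UCal(T) is the supremum of this regret over proper rules with |S| ≤ 1.

For two outcomes, the one-parameter family of V-shaped rules determines UCal up to a factor of 2. Kleinberg et al. [KPST, §5.3] ask whether some low-parameter family does so, up to a constant, for more outcomes. None does.

**Theorem 4 (no representative family of scoring rules).** Let n ≥ 3. There is c > 0 with the following property. Let 𝒮 be a family of proper rules with |S| ≤ 1 whose generating functions satisfy (1). Then some sequence of forecasts and outcomes has
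$$\sup_{S\in\mathcal S}\mathrm{Reg}_S(T)\le o(T)\qquad\text{and}\qquad \mathrm{UCal}(T)\ge(c\varepsilon-o(1))\,T.$$
Every family with P(𝒢) < ∞ satisfies (1) for small enough ε.

**Theorem 5 (many outcomes).** Consider the generating functions of all [0,1]-valued proper rules on n outcomes. The smallest menu that approximates them to uniform error 1/40 has size exp(exp(Θ(n))).

**Corollary 6 (a sharp quantitative form of Shephard's obstruction).** Let n ≥ 3. Let N be the least number of compact convex sets K_i ⊂ ℝⁿ such that every compact convex subset of the unit ball is within Hausdorff distance ε of some x + Σλ_iK_i with λ_i ≥ 0. Then log N = Θ(ε^{-(n-1)/2}).

**Idea of the lower bound.** We perturb f₀ with an independent random sign in each of about ε^{-d} cells, and show that no menu item correlates with these signs. A convex function can concentrate its curvature in few cells, so a direct concentration bound is too weak. However, concentrated curvature must look like straight creases, because the total Monge–Ampère mass is bounded. We use tests that are almost blind to straight creases.

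## 3. Two planar lemmas

**Lemma 7.** Let D ⊂ ℝ² be an open disc of radius δ, and let g be convex and C¹ near its closure. Let w ∈ C_c^∞(D) have nonpositive integral along every line. Then
$$\int g\,\Delta w\ \le\ 2\delta\,\|\Delta w\|_1\sqrt{\operatorname{area}(\nabla g(D))/\pi}.$$

*Proof.* Inscribe in D a regular polygon Π whose interior contains the support of w. Let ĝ on Π be the lower convex envelope of the values of g at the vertices. Then ĝ ≥ g. On ∂Π we have ĝ−g ≤ ω, where ω → 0 as the number of vertices grows.

The function ĝ is piecewise affine, and its creases are diagonals of Π. Green's formula gives
$$\int\hat g\,\Delta w=\sum_e c_e\int_e w\,ds,$$
where c_e ≥ 0 is the jump of the normal derivative across the crease e. Each e is a full chord of D, so this sum is nonpositive. With t = max_Π(ĝ−g), it follows that
$$\int g\,\Delta w\le t\,\|\Delta w\|_1.$$

We bound t by the argument of Alexandrov's maximum principle. Suppose t > ω, and let x₀ attain the maximum. Choose an affine ℓ ≤ ĝ with ℓ(x₀) = ĝ(x₀). For |ξ| < (t−ω)/(2δ), the function
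$$g(x)-\ell(x)-\xi\cdot(x-x_0)$$
equals −t at x₀ and exceeds −t on ∂Π. It therefore has an interior minimum, at which ∇g = ∇ℓ+ξ. So ∇g(D) contains a disc of radius (t−ω)/(2δ).

In all cases, t ≤ ω + 2δ√(area(∇g(D))/π). Let ω → 0. ∎

**Lemma 8.** There are absolute constants c₁, C₁ > 0 such that, for every κ > 0, there are smooth functions a, φ compactly supported in {|x| < 1/2} ⊂ ℝ² with
$$\Big|\int_\gamma a\,ds\Big|\le\kappa\ \text{ for every line }\gamma,\qquad\|\varphi\|_{C^2}\le C_1,\qquad\int\varphi\,\Delta a\ge c_1.$$

*Proof.* Fix a nonzero smooth χ compactly supported in that disc. For K ≥ 1 put
$$a=\chi\cos(K|x|^2),\qquad\varphi=-K^{-2}a.$$
The C² norm of φ is bounded independently of K. By the Riemann–Lebesgue lemma in the variable |x|², as K → ∞,
$$\int\varphi\,\Delta a=K^{-2}\!\int|\nabla a|^2=4\!\int\chi^2|x|^2\sin^2(K|x|^2)+O(1/K)\ \longrightarrow\ 2\!\int\chi^2|x|^2>0.$$

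Write a line as x₀+te, with e a unit vector orthogonal to x₀. Along it the phase is K|x₀|²+Kt². The Fresnel integral of exp(iKt²) over any interval is O(K^{-1/2}). One integration by parts shows that the integral of a along the line is O(K^{-1/2}), uniformly over lines. Take K large. ∎

## 4. Proofs of Theorems 1 and 2

We begin with Theorem 2. Translating and dilating the price space changes errors only by constant factors. So we may assume that U contains the closed ball of radius 2R+2 about 0, where R = √d+3. Write U_s = {|x| < s} and Q = [0,1]^d.

### Step 1: a linear measure of size

Fix an even smooth ρ ≥ 0, supported in U_{R+1} and equal to 1 on U_R. Define
$$L(u)=\frac1{\operatorname{vol}(U_1)}\int\big(u(2x)-u(x)\big)\rho(x)\,dx.$$
This functional is linear and vanishes on affine functions. Since u(2x)−u(x) = ∫₁² x·∇u(tx) dt,
$$|L(u)|\le C\min\{\|u\|_1,\|\nabla u\|_1\}.\tag{2}$$

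For a position g, let g̃ be g minus a supporting affine function at 0. Then g̃ ≥ 0 and g̃(2x) ≥ 2g̃(x). Hence vol(U₁)·L(g) is at least the integral of g̃ over U_R. Jensen's inequality on unit balls gives 0 ≤ g̃ ≤ L(g) on U_{R−1}. By convexity, g̃ is then L(g)-Lipschitz on U_{R−2}. In particular,
$$0\le\tilde g\le L(g)\ \text{ and }\ \tilde g\text{ is }L(g)\text{-Lipschitz on a neighborhood of }Q.\tag{3}$$

### Step 2: local tests

Let κ > 0, to be chosen later, and take a, φ from Lemma 8. Constants written C_κ or c_κ may depend on κ but not on δ. Fix a smooth b with 0 ≤ b ≤ 1, compactly supported in the open unit disc and equal to 1 on {|x| ≤ 3/4}.

A line that meets the support of a crosses {|x| ≤ 3/4} in a chord of length greater than 1. Therefore **both a−κb and −a−κb have nonpositive integral along every line.**

Let 1/(2δ) be an integer. Divide Q into M = (2δ)^{-d} cubes Q_j of side 2δ, with centers z_j. Write x = (x′,x″) ∈ ℝ²×ℝ^{d−2}, and let Δ′ be the Laplacian in x′.

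Fix a nonzero smooth θ, compactly supported in (−1,1)^{d−2}, with 0 ≤ θ ≤ 1. If d = 2, take θ = 1 and omit all integrals over x″. For w ∈ {a,b,φ} put
$$w_j(x)=w\Big(\frac{x'-z_j'}\delta\Big)\,\theta\Big(\frac{x''-z_j''}\delta\Big).$$
Define
$$A_j(u)=\int u\,\Delta'a_j,\qquad B_j(u)=\int u\,\Delta'b_j.$$
These functionals vanish on affine functions. The a_j have disjoint supports, so, integrating by parts once for the second bound,
$$\sum_j|A_j(u)|\le C_\kappa\min\big\{\delta^{-2}\|u\|_{L^1(Q)},\ \delta^{-1}\|\nabla u\|_{L^1(Q)}\big\}.\tag{4}$$

**Lemma 9.** If g is convex and 1-Lipschitz near Q, then
$$B_j(g)\ge0,\qquad\sum_jB_j(g)\le4,\qquad\sum_j\big(|A_j(g)|-\kappa B_j(g)\big)_+^2\le C_\kappa\delta^d.$$

*Proof.* The functionals are continuous under uniform convergence. After mollifying, adding a small quadratic and rescaling, we may assume that g is smooth with positive definite Hessian.

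Then B_j(g) = ∫b_jΔ′g ≥ 0, and Σ_jB_j(g) ≤ ∫_QΔ′g ≤ 4.

Let J be the determinant of the 2×2 Hessian of g in x′. On each slice with x″ fixed, the gradient in x′ is injective, has Jacobian J, and takes values in the unit disc. Hence ∫_Q J ≤ π.

Write Q_j = Q_j′×Q_j″. On each slice, apply Lemma 7 to the rescaled functions ±a−κb. The norm ‖Δw‖₁ is invariant under dilation in the plane. Integrating against θ gives
$$|A_j(g)|-\kappa B_j(g)\le C_\kappa\,\delta\int_{Q_j''}\Big(\int_{Q_j'}J\,dx'\Big)^{1/2}dx''.$$
By Cauchy–Schwarz, the square of the right side is at most C_κ δ^d ∫_{Q_j}J. Sum over j. ∎

For uniformly random σ ∈ {±1}^M, let T_σ = Σσ_jA_j. For g as in Lemma 9, split each A_j(g) into a term of size at most κB_j(g) and a term of size (|A_j(g)|−κB_j(g))₊.

The first terms contribute at most 4κ to |T_σ(g)|. Hoeffding's inequality for the second terms gives
$$\Pr\big[\,|T_\sigma(g)|>5\kappa\,\big]\le2\exp(-c_\kappa\delta^{-d}).\tag{5}$$

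### Step 3: the hard markets

Let 𝓗 consist of the functions
$$f_\sigma=f_0+\tau\delta^2\sum_j\sigma_j\varphi_j.$$
The Hessian of δ²Σσ_jφ_j is bounded independently of δ and κ. So we can fix τ > 0, independently of both, such that
$$(1-\eta)D^2f_0\preceq D^2f_\sigma\preceq(1+\eta)D^2f_0\quad\text{on }U.$$
Each f_σ is locally convex, hence convex. Also f_σ−f₀ is O(δ²) uniformly and O(δ) in C¹.

A change of variables gives
$$A_j(f_\sigma-f_0)=\frac{\Gamma'}M\,\sigma_j,\qquad\Gamma'=\tau2^{-d}\Big(\int\varphi\Delta a\Big)\Big(\int\theta^2\Big).\tag{6}$$
Thus T_σ(f_σ−f₀) = Γ′ ≥ Γ, where Γ = τ2^{-d}c₁∫θ² does not depend on κ.

By (3), L(f₀) > 0. We now fix κ = Γ/(24L(f₀)).

### Step 4: separation

Call σ *good* if |T_σ(g)| ≤ 6κL(g) for every g ∈ 𝒢∪{f₀}. For good σ, the linear functional Φ = T_σ−6κL is nonpositive on cone(𝒢). On the other hand, for small δ,
$$\Phi(f_\sigma)\ge\Gamma-12\kappa L(f_0)-O(\delta^2)\ge\Gamma/3.$$
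So Φ(f_σ−h) ≥ Γ/3 for every h ∈ cone(𝒢). By (2) and (4),
$$\|\nabla f_\sigma-\nabla h\|_1\ge c'\delta,\qquad\|f_\sigma-h\|_1\ge c'\delta^2,\tag{7}$$
where c′ > 0 is independent of δ and 𝒢.

### Step 5: almost every σ is good

If L(g) = 0, then g is affine on Q by (3), so T_σ(g) = 0. Replace every other g ∈ 𝒢 by g̃/L(g). By (3), these normalized functions satisfy the hypothesis of Lemma 9 and take values in [0,1] on Q.

Choose a maximal ξ-separated subset of them in L¹(Q), where ξ = κδ²/C_κ and C_κ is the constant in (4). Its size N′ is at most |𝒢|.

Haussler's theorem [Ha] bounds the size of any ξ-separated set of [0,1]-valued functions of pseudo-dimension P, in L¹ of a probability measure, by e(P+1)(2e/ξ)^P. Hence also
$$\log N'\le C\,P(\mathcal G)\log(1/\delta).$$

Apply (5) to these N′ functions and to f̃₀/L(f₀). By (4), passing from the subset to any normalized function changes T_σ by at most κ. Therefore
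$$\Pr[\sigma\text{ is not good}]\le2(N'+1)\exp(-c_\kappa\delta^{-d}).$$

Choose δ between Cε and 2Cε, with C large enough that (7) gives the required errors. If the constant c in (1) is small enough, the last probability is at most exp(−cε^{-d}). This proves Theorem 2. ∎

### Proof of Theorem 1

Take f₀ to be a small multiple of |p|². Then 𝓗 ⊂ 𝓕 for small ε. Theorem 2 gives both lower bounds for r = 1, and hence for all r ≥ 1.

For the upper bounds, extend each f ∈ 𝓕 to the convex 1-Lipschitz function x ↦ min_{y∈Ω}(f(y)+|x−y|) on ℝ^d. Bronshtein's theorem [Br1] says that uniformly bounded, uniformly Lipschitz convex functions on a cube have a uniform ξ-net of size exp(O(ξ^{-d/2})). So 𝓕 contains a net of that size. Using it as the menu, with ξ = ε, gives the bound for value error.

For convex 1-Lipschitz functions f, g on a segment, integration by parts gives ∫(f′−g′)² ≤ 8‖f−g‖_∞. Applying this along lines parallel to each axis yields
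$$\|\nabla f-\nabla g\|_2^2\le C\|f-g\|_\infty.\tag{8}$$
Taking ξ = ε²/C gives the bound for demand error. ∎

## 5. Proof of Theorem 3

The construction uses two classical tools, Jackson kernels and cardinal B-splines [DL]. After rescaling and extending as above, assume that Ω ⊂ {|x| ≤ 1/4}, and that f is convex and 1-Lipschitz on ℝ^d with |f(0)| ≤ 1. Let K = ⌈C/ε⌉ for a large constant C.

**Periodize.** Put
$$u(x)=\max_{z\in\mathbb Z^d}\big[f(x-z)-2|x-z|^2\big].$$
The maximum is attained with |x−z| bounded in terms of d. So u is periodic, bounded and Lipschitz, with constants depending only on d. Also u+2|x|² is convex, being a maximum of convex functions.

For x ∈ Ω and z ≠ 0,
$$2|x-z|^2-2|x|^2\ge|z|\ge f(x-z)-f(x).$$
Hence u+2|x|² = f on Ω.

On the unit torus, D²u+4I is a positive semidefinite matrix measure whose trace has mass 4d. So D²u has bounded total variation, and
$$\|\nabla u(\cdot+y)-\nabla u\|_1\le C|y|,\qquad\|u(\cdot+y)+u(\cdot-y)-2u\|_1\le C|y|^2.$$

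**Smooth.** Let u_K be the convolution of u with the product Jackson kernel. This kernel is an even, nonnegative trigonometric polynomial of degree at most K in each variable, with integral 1 and second moment O(K^{-2}). Therefore D²u_K ⪰ −4I and
$$\|u_K-u\|_\infty+\|\nabla u_K-\nabla u\|_1\le C/K,\qquad\|u_K-u\|_1\le C/K^2.\tag{9}$$

**Localize.** Let Ψ be the tensor-product centered B-spline of order m ≥ d+5. It is supported in [−m/2,m/2]^d, and
$$\hat\Psi(\xi)=\prod_i\Big(\frac{\sin\pi\xi_i}{\pi\xi_i}\Big)^m.$$
Put q = 4K. A state is a pair v = (α,c), where α ∈ ℝ and c is a real array indexed by (ℤ/qℤ)^d. Define
$$s_c(x)=\sum_{j\in\mathbb Z^d}c_j\Psi(qx-j),\qquad h_v(x)=\alpha|x|^2+s_c(x).$$
The dimension is q^d+1. Evaluating h_v or its gradient at a point reads at most (m+1)^d+1 coordinates.

To approximate f, take the real coefficients
$$c_j=\sum_{|k|_\infty\le K}\widehat{u_K}(k)\,e^{2\pi ik\cdot j/q}\big/\hat\Psi(k/q).$$
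Poisson summation gives
$$s_c(x)=\sum_k\widehat{u_K}(k)\sum_{l\in\mathbb Z^d}\frac{\hat\Psi(k/q+l)}{\hat\Psi(k/q)}\,e^{2\pi i(k+ql)\cdot x}.$$
The terms with l = 0 sum to u_K. Since |k_i/q| ≤ 1/4, each ratio with l ≠ 0 has modulus at most (3|l|_∞)^{-m}. Hence
$$\|s_c-u_K\|_{C^2}\le CK^{d+2}3^{-m}.$$

Choose m = O(log K) so that the errors in the value, the gradient and the Hessian (in operator norm) are at most K^{-2}. Set α = 2+K^{-2}. Then
$$D^2h_v\succeq K^{-2}I\succeq\frac{\alpha}{3K^2}I,$$
and (9) gives the approximation bounds in part 2. Also |c_j| ≤ CK^d2^{md} ≤ K^{C₂}, for a constant C₂.

**Certify convexity.** Take K^{-C₂-6}-nets X of Ω and E of the unit sphere, both of polynomial size. Define 𝒞 by the linear inequalities
$$|c_j|\le K^{C_2}\alpha\quad\text{for all }j,\qquad e^{\mathsf T}D^2h_v(x)\,e\ge\frac{\alpha}{3K^2}\quad\text{for }x\in X,\ e\in E.$$
The approximant just constructed lies in 𝒞.

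A derivative of a spline is a lower-order spline with differenced coefficients, and the integer translates of a B-spline form a partition of unity. So |∂^νs_c| ≤ (2q)^{|ν|}max|c_j| for |ν| ≤ 3.

For v ∈ 𝒞, the map (x,e) ↦ eᵀD²h_v(x)e is therefore CK^{C₂+3}α-Lipschitz. Moving off the nets loses at most CαK^{-3}, which is at most α/(3K²) for large K. So h_v is convex on Ω. Parts 1–3 follow.

**The protocol.** The pool stores a price p and the sum V of its providers' vectors.

- A provider joins by submitting v ∈ 𝒞. The deposit is R_{h_v}(p), plus fixed idle inventory large enough to keep the position's reserves nonnegative on Ω.
- A trader names a new price p′ ∈ Ω and pays the bundle R_{h_V}(p′)−R_{h_V}(p).
- A provider leaves with R_{h_v} at the current price, plus the idle inventory.

Linearity makes the accounting exact. Convexity makes it optimal for a trader with valuations p* ∈ Ω to choose p′ = p*. A swap reads O(log^d(1/ε)) coordinates, whatever its size and however many providers there are.

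**Optimality of the dimension.** Let a space W of dimension k approximate 𝓕 to L¹ demand error ε. Use the family f_σ ∈ 𝓕 from Section 4, and write A = (A_j)_j.

Let y be an extreme point of
$$\{y\in[-1,1]^M:\ y\perp A(W+\mathbb Rf_0)\}.$$
At least M−k−1 of its coordinates are ±1. Choose σ with σ_jy_j = |y_j|, and let h ∈ W approximate f_σ. By (6) and (4),
$$\Gamma\,\frac{M-k-1}M\le y\cdot A(f_\sigma-h)\le C\varepsilon/\delta.$$
Taking δ to be a large multiple of ε gives k ≥ M/2−1 = Ω(ε^{-d}). ∎

## 6. Proof of Theorem 4

We show that any functional separating demand curves can be realized as a forecaster's regret.

Use affine coordinates on the simplex. Fix a closed ball B with center β and radius r such that the concentric ball of radius 2r lies in the interior of the simplex. Let 𝒢 be the generating functions of 𝒮, restricted to B. Restriction preserves (1).

Apply Theorem 2 on B, with f₀ a small multiple of |p|². This gives an f at L¹ demand distance at least ε from cone(𝒢). Extended by f₀ outside B, it generates a proper rule with |S| ≤ 1.

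By the Hahn–Banach theorem in L¹(B;ℝ^d), there is a vector field W with |W| ≤ 1 such that
$$\int_BW=0,\qquad\int_BW\cdot\nabla g\le0\quad(g\in\mathcal G),\qquad\int_BW\cdot\nabla f\ge\varepsilon.\tag{10}$$

Draw t uniformly from [0,1] and, independently, z uniformly from the sphere of radius r about 0. Let the forecast be p = β+tz. Its density μ on B is at least some constant μ₀ > 0. Draw the outcome from the distribution
$$\pi=p-(1-t)z-r\mu_0\,W(p)/\mu(p).$$
Since p−(1−t)z = β+(2t−1)z, we have |π−β| ≤ 2r. So π lies in the simplex. By (10), Eπ = β.

For any bounded proper rule with generating function g, almost surely
$$g(p)-(1-t)\,z\cdot\nabla g(p)=-\frac{d}{dt}\big[(1-t)\,g(\beta+tz)\big].$$
The integral of the right side over t ∈ [0,1] is g(β). So the expected regret per round is
$$g(\beta)-\mathbb E\big[g(p)+\nabla g(p)\cdot(\pi-p)\big]=r\mu_0\int_BW\cdot\nabla g.\tag{11}$$
This is nonpositive on 𝒢 and at least rμ₀ε for f.

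Now fix a sequence (p_t,y_t) whose empirical distributions converge weakly to this law. Almost every i.i.d. sample will do. We claim that Reg_S(T)/T converges to (11) uniformly over proper rules with |S| ≤ 1.

Let S_T be any sequence of such rules. Their generating functions are uniformly bounded and Lipschitz, so every subsequence has a further subsequence along which g_T → g uniformly. At each p ∈ B where g is differentiable, convergence of subgradients [Ro, Theorem 24.5] shows that
$$S_T(p_T',y)\to g(p)+\nabla g(p)\cdot(e_y-p)\qquad\text{whenever }p_T'\to p.$$
These points have full μ-measure. By the extended continuous mapping theorem and boundedness, the empirical and expected averages of S_T have the same limit. Also g_T(β_T)−g_T(β) → 0. This proves the claim and the theorem. ∎

**Remark.** The answer is also negative if "low-parameter" means that the generating functions form a Lipschitz image, in the uniform norm, of a bounded subset of ℝ^k. Apply the construction to an ε⁴-net, which has polynomial size. By (8) and (11), the whole family has regret at most O(ε²)T+o(T), while UCal is Ω(ε)T. So no constant-factor comparison holds.

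## 7. Proofs of Theorem 5 and Corollary 6

**Proof of Theorem 5.** Each target has the form f(p) = sup_{s∈Z} p·s with Z ⊂ [0,1]ⁿ. Rounding Z to a grid of mesh 1/40 gives a menu of size at most 2^{41ⁿ}.

For the lower bound, assume n is large and even. For odd n, restrict to a face of the simplex. A random choice gives M = e^{Ω(n)} sets I_j ⊂ [n] of size n/2 whose pairwise intersections have size at most n/3. Let u_j be the uniform distribution on I_j, and u the uniform distribution on [n]. For σ ∈ {±1}^M, take the target
$$f_\sigma(p)=\max\Big\{\tfrac23,\ \max_ip_i,\ \max_{j:\sigma_j=1}p(I_j)\Big\}.$$

Put E_g(p) = Σp_ig(e_i)−g(p). This is linear in g and vanishes when g is affine. For convex g it is nonnegative and concave in p. The point u is the midpoint of u_j and the uniform distribution on the complement of I_j. Hence
$$0\le E_g(u_j)\le2E_g(u).$$

Define
$$\Phi_\sigma(g)=-\frac1M\sum_j\sigma_jE_g(u_j)-\frac14E_g(u).$$
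For each convex g, Hoeffding's inequality gives Pr[Φ_σ(g) > 0] ≤ e^{-M/128}.

For the target f_σ we have E(u) = 1/3 and E(u_j) = (1−σ_j)/6. So Φ_σ(f_σ) ≥ 1/12 whenever at least half the signs are negative, which has probability at least 1/2.

If |𝒢| < e^{M/128}/2, some σ therefore has Φ_σ ≤ 0 on cone(𝒢) and Φ_σ(f_σ) ≥ 1/12. Since |Φ_σ(w)| ≤ (5/2)‖w‖_∞, this f_σ is at uniform distance at least 1/30 from the cone. ∎

**Proof of Corollary 6.** The compact convex subsets of the unit ball have a Hausdorff ε-net of size exp(O(ε^{-(n-1)/2})) [Br1]. This gives the upper bound.

For the lower bound, let Ω be the unit ball of ℝ^{n−1}. Associate to a set K the position g_K(p) = max_{x∈K} x·(p,1). Minkowski combinations become nonnegative combinations, and translations become affine functions. Moreover, ‖g_K−g_{K′}‖_∞ is at most √2 times the Hausdorff distance.

Every f ∈ 𝓕 equals g_K, where K is the closed convex hull of the points (ξ, f(p)−ξ·p) with p in the interior of Ω and ξ ∈ ∂f(p). This K lies in the ball of radius 3. Theorem 1 for uniform value error now gives the lower bound. ∎

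## 8. Scope

As in [MMR], we ignore fees and count real coordinates. We have not optimized the constants or the polynomial number of validity checks in Theorem 3, and we do not claim that the protocol is ready to deploy. For demand error with r > 2, the lower bound of Theorem 1 still holds, but we do not determine the exact exponent.

## References

- [BBY] E. Bakaev, F. Brunck, A. Yehudayoff. Approximation depth of convex polytopes. arXiv:2507.07779.
- [BFLP] A. Bhaskara, R. Frongillo, E. Lindgren, M. Papireddygari. A general theory of liquidity provisioning for prediction markets. arXiv:2311.08725.
- [Br1] E. M. Bronshtein. ε-entropy of convex sets and functions. *Siberian Math. J.* 17 (1976).
- [Br2] E. M. Bronshtein. Extremal convex functions. *Siberian Math. J.* 19 (1978).
- [DL] R. DeVore, G. Lorentz. *Constructive Approximation*. Springer, 1993.
- [FPW] R. Frongillo, M. Papireddygari, B. Waggoner. An axiomatic characterization of CFMMs and equivalence to prediction markets. arXiv:2302.00196.
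- [Ha] D. Haussler. Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory A* 69 (1995).
- [HMV] B. Houska, M. A. Müller, M. E. Villanueva. On universal Minkowski classes of polytopes: theory and applications. arXiv:2610.41966.
- [Jo] S. Johansen. The extremal convex functions. *Math. Scand.* 34 (1974).
- [KPST] R. Kleinberg, R. Paes Leme, J. Schneider, Y. Teng. U-calibration: forecasting for an unknown agent. COLT 2023; arXiv:2307.00168.
- [MMR] J. Milionis, C. Moallemi, T. Roughgarden. Complexity-approximation trade-offs in exchange mechanisms: AMMs vs. LOBs. arXiv:2302.11652.
- [MS] A. Macintyre, E. Sontag. Finiteness results for sigmoidal "neural" networks. STOC 1993.
- [Ro] R. T. Rockafellar. *Convex Analysis*. Princeton University Press, 1970.
- [Sh] G. C. Shephard. Approximation problems for convex polyhedra. *Mathematika* 11 (1964).
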